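\documentclass{amsart}
\title[On Gassmann numbers]{Gassmann numbers with at least three prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prob}[thrm]{Problem}

\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Sz{{\rm Sz}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\begin{abstract}
A positive integer $n$ is a Gassmann number if some finite group has two non-conjugate subgroups of index $n$ with the same permutation character. In every other degree, a number field is determined by its zeta function. The problem of finding these integers has been solved for products of at most two primes, and for solvable groups. We solve it for arbitrary finite groups in all the remaining degrees. A product $n$ of at least three primes is a Gassmann number if and only if $\gcd(n,\phi(n))>1$, or $n$ is divisible by $11$, by $(q^d-1)/(q-1)$ with $q$ a prime power and $d\ge3$, or by $p(2^f+1)$ with $p$ a prime divisor of $2^f-1$. We also obtain an asymptotic formula for the number of integers that are not Gassmann numbers.
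\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, groups are finite and characters are complex. For a subgroup $H$ of a group $G$, we write $1_H^G$ for the permutation character of $G$ on the cosets of $H$. Two subgroups $H$ and $K$ are {\bf Gassmann equivalent} if $1_H^G=1_K^G$, that is, if every conjugacy class of $G$ meets $H$ and $K$ in the same number of elements. Such subgroups have the same index, but Gassmann~\cite{Gassmann} observed in 1926 that they need not be conjugate. Two number fields have the same Dedekind zeta function exactly when they correspond to Gassmann equivalent subgroups of the Galois group of a normal extension of $\mathbb{Q}$ containing both; see~\cite{Perlis}. The same pairs of subgroups underlie Sunada's construction of isospectral manifolds~\cite{Sunada}.

We call a positive integer $n$ a {\bf Gassmann number} if some group has two non-conjugate Gassmann equivalent subgroups of index $n$. Thus, if $n$ is not a Gassmann number, every number field of degree $n$ is determined up to isomorphism by its zeta function. Every multiple of a Gassmann number is a Gassmann number, as one sees by replacing $G,H,K$ with $G\times C_s,H\times1,K\times1$.

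The problem of determining the Gassmann numbers has a long history. Perlis~\cite{Perlis} showed that the smallest one is $7$, and Bosma and de Smit~\cite{BosmaDeSmit} listed all examples of index at most $15$. Using the classification of the finite simple groups, Feit~\cite{Feit} dealt with the primes, and Guralnick~\cite{Guralnick} and Guralnick and Wales~\cite{GuralnickWales} dealt with the products of two primes. De Smit and Lenstra~\cite{deSmitLenstra} solved the problem for solvable groups: there is a solvable example of index $n$ if and only if $n$ is divisible by a product $p\ell r$ of three primes with $\ell\mid p(p-1)$.

These results leave open the integers $n$ with at least three prime factors and with $\gcd(n,\phi(n))=1$, where $\phi$ is Euler's function. As far as we know, no integer with three or more prime factors has previously been shown not to be a Gassmann number. In this paper we settle all of these cases, which completes the determination of the Gassmann numbers.

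\begin{thrm}\label{main1}
Let $n$ be a product of at least three primes, not necessarily distinct. Then $n$ is a Gassmann number if and only if $\gcd(n,\phi(n))>1$ or $n$ is divisible by one of the following:
\begin{description}
\item[(a)] $11$;
\item[(b)] $(q^d-1)/(q-1)$, where $q$ is a prime power and $d\geq3$;
\item[(c)] $p(2^f+1)$, where $f\geq 2$ and $p$ is a prime divisor of $2^f-1$.
\end{description}
\end{thrm}

We call the integers in {\bf (b)} {\bf projective}. We say that a positive integer $n$ is {\bf admissible} if $\gcd(n,\phi(n))=1$ and $n$ has no divisor of type {\bf (a)}, {\bf (b)} or {\bf (c)}.

Our starting point is the work of Dobson and Spiga~\cite{DobsonSpiga} on Cayley numbers. They construct integers $n$ with many prime factors such that $\gcd(n,\phi(n))=1$ and no divisor of $n$ is the number of points of a projective space. Together with a growth condition on the primes, this rules out almost every simple group from the transitive groups of degree $n$, while the coprimality condition controls the solvable part. We use the same two arithmetic conditions. Since we want an exact criterion, we drop the growth condition and deal with the few simple groups that then survive.

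The induction requires a statement about monomial representations. A {\bf pair} $(A,\theta)$ in $G$ consists of a subgroup $A$ and a linear character $\theta$ of $A$. The group $G$ acts on its pairs by conjugation.

\begin{thrm}\label{maintool}
Let $e$ and $m$ be positive integers with $em$ admissible. Let $(A,\theta)$ and $(A',\theta')$ be pairs in a group $G$, where $A$ and $A'$ have index $m$ and the orders of $\theta$ and $\theta'$ divide $e$. If $\Ind_A^G\theta=\Ind_{A'}^G\theta'$, then the two pairs are conjugate in $G$.
\end{thrm}

The case $e=1$ says that no admissible integer is a Gassmann number. Combining this with a theorem of Erd\H{o}s, we can count the exceptional degrees. (Here $\gamma$ is Euler's constant.)

\begin{cor}\label{cor}
The number of integers $n\leq x$ that are not Gassmann numbers is asymptotic to $e^{-\gamma}x/\log\log\log x$. In particular, there are integers $n$ with arbitrarily many prime factors such that every number field of degree $n$ is determined by its zeta function.
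\end{cor}

\subsection{Structure of the paper}
Section~\ref{sec:basics} contains two arithmetic lemmas, the examples, and an analysis of the subgroups of admissible index in simple groups. The results stated above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:comments} contains some remarks and open problems.

\section{Basics}\label{sec:basics}

\subsection{Number theory}

The following facts will be used without comment. An admissible integer is square-free, its divisors are admissible, and it is odd unless it equals $2$. It is not divisible by any of the projective numbers $7$, $13$, $15$ and $31$. We write $\Phi_j$ for the $j$th cyclotomic polynomial.

\begin{lemma}\label{gauss}
Let $q$ be a prime power, let $d\geq3$ and let $0<k<d$. Then the Gaussian binomial coefficient $\gauss{d}{k}{q}$ has a projective divisor.
\end{lemma}

\begin{proof}
We may assume that $k\leq d/2$, and the case $k=1$ is clear. If $k\geq2$, the theorem of Sylvester and Schur~\cite{Erdos1934} gives a prime $j>k$ dividing one of $d,d-1,\ldots,d-k+1$. Then $j\geq3$, and $\Phi_j(q)=(q^j-1)/(q-1)$ divides $\gauss{d}{k}{q}$.
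\end{proof}

The next lemma rests on the sparseness of the projective numbers, as does~\cite[Lemma~2.1]{DobsonSpiga}.

\begin{lemma}\label{count}
The number of admissible integers $n\leq x$ is asymptotic to $e^{-\gamma}x/\log\log\log x$.
\end{lemma}

\begin{proof}
Call $n$ {\bf cyclic} if $\gcd(n,\phi(n))=1$, and let $C(x)$ be the number of cyclic $n\leq x$. Erd\H{o}s~\cite{Erdos1948} proved that $C(x)\sim e^{-\gamma}x/\log\log\log x$. Let $\mathcal{D}$ consist of $11$, the projective numbers and the numbers $2^f+1$ with $f\geq2$. It suffices to show that only $o(C(x))$ cyclic integers $n\leq x$ have a divisor in $\mathcal{D}$.

If $d\geq3$ and $(q^d-1)/(q-1)\leq y$, then $q\leq y^{1/2}$ and $d\leq1+\log_2y$. Hence $\mathcal{D}$ has $O(y^{1/2}\log y)$ elements up to $y$, and
$$\sum_{a\in\mathcal{D},\ a>y}\frac1a=O(y^{-1/3}).$$

Fix $y$. Let $a\in\mathcal{D}$ with $a\leq y$, and let $\ell$ be a prime divisor of $a$. A cyclic multiple of $a$ has no prime factor congruent to $1$ modulo $\ell$. By Brun's sieve~\cite[Theorem~2.2]{HalberstamRichert}, there are $O_\ell(x/(\log x)^{1/(\ell-1)})=o(C(x))$ such integers up to $x$.

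If $y<a\leq x^{1/2}$, then $a$ has at most $C(x/a)=O(C(x)/a)$ cyclic multiples up to $x$, with an absolute implied constant. The elements $a>x^{1/2}$ of $\mathcal{D}$ have $O(x^{5/6})$ multiples up to $x$ altogether. The total is therefore $o(C(x))+O(y^{-1/3}C(x))$, and we conclude by letting $y$ tend to infinity.
\end{proof}

\subsection{Group theory}

We begin with the examples, for which we claim no novelty. Part {\bf (i)} below is due to de Smit and Lenstra~\cite{deSmitLenstra}. In part {\bf (ii)}, types {\bf (a)} and {\bf (b)} are classical, and type {\bf (c)} is a form of the well-known example of $\GL(2,q)$ acting on vectors and on covectors; compare~\cite{GuralnickWales,BosmaDeSmit}. We include proofs for completeness.

\begin{lemma}\label{examples}
The following are Gassmann numbers:
\begin{description}
\item[(i)] $p\ell s$, where $p$ and $\ell$ are primes with $\ell\mid p(p-1)$, and $s\geq2$;
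\item[(ii)] the integers of types {\bf (a)}, {\bf (b)} and {\bf (c)}.
\end{description}
\end{lemma}

\begin{proof}
{\bf (i)} We first define a group $Q$ with a normal subgroup $Z$ of order $p$ and with elements $a,b$ of order $\ell$ whose images form a basis of $Q/Z\cong\mathbb{F}_\ell^2$. If $\ell=p$, let $Q$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb{F}_p$, with centre $Z$ and with its two standard generators. If $\ell\mid p-1$, let $Q=Z\rtimes(\langle a\rangle\times\langle b\rangle)$, where both $a$ and $b$ act non-trivially on $Z$.

In either case, every irreducible character of $Q$ that is non-trivial on $Z$ is induced from an abelian normal subgroup of index $\ell$ containing neither $a$ nor $b$. Such a character occurs exactly once in each of $1_{\langle a\rangle}^Q$ and $1_{\langle b\rangle}^Q$. Hence
\begin{equation}\label{eq:Q}
1_{\langle a\rangle}^Q-1_{\langle a\rangle Z}^Q=1_{\langle b\rangle}^Q-1_{\langle b\rangle Z}^Q.
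\end{equation}

Let $S$ be the group of all $(x_1,\ldots,x_s)\in Q^s$ for which there are $w_1,\ldots,w_s\in\mathbb{F}_\ell$ with $x_iZ=(w_i,w_{i+1})$ for every $i$, indices being read modulo $s$. Let $G=S\rtimes\langle\sigma\rangle$, where $\sigma$ is the cyclic shift. The first projection $S\to Q$ is onto. Let $H$ and $K$ be the preimages of $\langle a\rangle$ and $\langle b\rangle$; they have index $p\ell s$ in $G$.

The preimages of $\langle a\rangle Z$ and $\langle b\rangle Z$ are given by $w_2=0$ and $w_1=0$, so they are conjugate in $G$. Thus Eq.~\eqref{eq:Q} yields $1_H^G=1_K^G$. Both $H$ and $K$ meet the normal subgroup $Z^s$ in $1\times Z^{s-1}$, whose normaliser is $S$. They are not conjugate in $S$, since their images in $Q/Z$ differ. So they are not conjugate in $G$.

{\bf (ii)} For {\bf (a)}, take the two classes of subgroups $A_5$ in $\PSL(2,11)$. For {\bf (b)}, take the stabilisers of a point and of a hyperplane in $\PGL(d,q)$.

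For {\bf (c)}, let $q=2^f$ and let $B=DU$ be a Borel subgroup of $\SL(2,q)$, with $D$ diagonal and $U$ unipotent. Let $\lambda\colon B\to C_p$ be an epimorphism. In $C_p\times\SL(2,q)$, the subgroups
$$H_\pm=\{(\lambda(b)^{\pm1},b)\mid b\in B\}$$
have index $p(q+1)$. For $1\neq t\in D$ and $u\in U$, the elements $tu$ and $t^{-1}u$ are conjugate in $\SL(2,q)$. So $(\lambda(t),tu)\mapsto(\lambda(t),t^{-1}u)$ is a bijection from $H_+$ to $H_-$ that preserves conjugacy classes. An element conjugating $H_+$ to $H_-$ would normalise $U$. It would therefore lie in $C_p\times B$, which normalises $H_+$. But $H_+\neq H_-$, as $p$ is odd.
\end{proof}

The next lemma allows us to pass to certain normal subgroups.

\begin{lemma}\label{lift}
Let $I$ be a normal subgroup of a group $S$ such that $S/I$ is solvable of order coprime to $em$. Let $(A,\theta)$ and $(A',\theta')$ be pairs in $S$, where the indices of $A$ and $A'$ divide $m$ and the orders of $\theta$ and $\theta'$ divide $e$. Then $S=AI=A'I$. Moreover, if the pairs obtained by restricting to $A\cap I$ and $A'\cap I$ are conjugate in $S$, then so are $(A,\theta)$ and $(A',\theta')$.
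\end{lemma}

\begin{proof}
The index $|S:AI|$ divides both $m$ and $|S:I|$, so $S=AI$. Likewise $S=A'I$. We may assume that $A\cap I=A'\cap I=A_0$ and that $\theta$ and $\theta'$ have the same restriction $\theta_0$ to $A_0$.

Let $L$ be the stabiliser in $S$ of the pair $(A_0,\theta_0)$. It contains $A$ and $A'$. The normal subgroup $(L\cap I)/A_0$ of $L/A_0$ has order dividing $m$, and it has the complements $A/A_0$ and $A'/A_0$, both isomorphic to $S/I$. By the Schur--Zassenhaus theorem these are conjugate. After conjugating by an element of $L$, we therefore have $A=A'$, and $\theta$ and $\theta'$ still agree on $A_0$. Now $\theta^{-1}\theta'$ has order dividing both $e$ and $|S:I|$, so it is trivial.
\end{proof}

We turn to simple groups. Where Dobson and Spiga use the primitive groups whose degree has a large prime factor, we use the classification of the primitive groups of square-free degree by Li and Seress~\cite[Theorem~1]{LiSeress}. The following consequence of their tables is all that we need. We count the Tits group among the sporadic groups.

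\begin{thrm}[Li and Seress]\label{LS}
Let $M$ be a maximal subgroup of a non-abelian simple group $T$, and suppose that $h=|T:M|$ is odd and square-free.
\begin{description}
\item[(i)] If $T=A_c$, then $M$ is intransitive on the $c$ letters, or $h$ is divisible by $7$ or by $15$.
\item[(ii)] If $T$ is sporadic, then $h$ is divisible by $11$, or $(T,M)=(M_{23},M_{22})$.
\item[(iii)] If $T$ is of Lie type, and is not $\PSL(2,q)$ with $q$ odd, then $M$ is parabolic.
\end{description}
\end{thrm}

Below, $O^{2'}(P)$ denotes the subgroup generated by the $2$-elements of $P$.

\begin{lemma}\label{parabolic}
Let $T$ be a simple group of Lie type over $\mathbb{F}_q$, and let $P$ be a maximal parabolic subgroup of admissible index. Then $q$ is even and one of the following holds:
\begin{description}
\item[(i)] $T$ is $\PSL(2,q)$, $\Sz(q)$ or $\PSU(3,q)$, and $P$ is a Borel subgroup;
\item[(ii)] $T$ is $\PSU(4,q)$ or $\PSU(5,q)$, and $P$ is the stabiliser of an isotropic point.
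\end{description}
Furthermore, $p\,|T:P|$ is not admissible for any prime divisor $p$ of $|P:O^{2'}(P)|$.
\end{lemma}

\begin{proof}
Put $h=|T:P|$. Lemma~\ref{gauss} excludes $\PSL(d,q)$ for $d\geq3$.

Suppose that $T$ is symplectic, orthogonal (of dimension at least $7$) or unitary, with Witt index $w\geq2$. Then $P$ is the stabiliser of a totally singular $k$-space, and
$$h=\gauss{w}{k}{s}\ \prod_{i=w-k}^{w-1}(1+s^it),$$
except that this number is halved for orthogonal groups of plus type when $k=w$. Here $s=q^2$ and $t\in\{q,q^3\}$ for unitary groups, while $s=q$ and $t\in\{1,q,q^2\}$ otherwise. If $w\geq3$ and $k<w$, then Lemma~\ref{gauss} applies. If $k=w$, then $h$ is divisible by $(q+1)^2$ when $T$ is unitary, and by the projective number $(q+1)(q^2+1)$ otherwise. So $w=2$ and $k=1$. In the symplectic case $h=(q+1)(q^2+1)$, and so $T$ is unitary.

Suppose that $T$ is exceptional and is not a Suzuki or Ree group. Comparing $|T|$ with the orders of the Levi factors (see~\cite{Carter}) shows that $\Phi_3(q)$ divides $h$, except when $T=E_7(q)$ and the Levi factor has type $E_6$. In that case $\Phi_7(q)$ divides $h$. Both numbers are projective. For the Ree groups, $q^3+1$ divides $h$; this number is even for ${}^2G_2(q)$ and is divisible by $9$ for ${}^2F_4(q)$.

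We are left with the five families in the statement. In the order listed, $h$ equals
$$q+1,\quad q^2+1,\quad q^3+1,\quad (q^2+1)(q^3+1),\quad (q^2+1)(q^5+1).$$
Since $h$ is odd, $q$ is even.

The order of $P/O^{2'}(P)$ divides $q-1$ in the first two cases, and $q^2-1$ in the other three. Hence $ph$ has a divisor $p(q+1)$ or $p(q^2+1)$ of type {\bf (c)}, unless $T=\PSU(3,q)$. In that case either $p\mid q-1$ and $ph=p(q^3+1)$ is of type {\bf (c)}, or $p\mid q+1$ and $p^2\mid ph$.
\end{proof}

\begin{lemma}\label{list}
Let $H$ be a proper subgroup of admissible index in a non-abelian simple group $T$. Then one of the following holds.
\begin{description}
\item[(A)] $T=A_c$ with $c\geq8$, and $H=T\cap(Y_1\times\cdots\times Y_s)$ with $s\geq2$. Here the orbits $\Lambda_1,\ldots,\Lambda_s$ of $H$ have sizes with pairwise disjoint binary expansions, and $Y_i=\Sym(\Lambda_i)$, except that $Y_i$ may be dihedral of order $8$ when $|\Lambda_i|=4$.
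\item[(B)] $T=M_{23}$ and $H=M_{22}$.
\item[(C)] $T$ and $H=P$ are as in Lemma~$\ref{parabolic}$.
\item[(D)] $T=\PSL(2,r)$ with $r\geq17$ prime, and $H$ is dihedral of order $r-1$.
\item[(E)] $T=\PSL(2,r^2)$ with $r\geq5$ prime, and $H\cong\PGL(2,r)$.
\end{description}
\end{lemma}

\begin{proof}
Put $h=|T:H|$, which is odd. We regard $A_5\cong\PSL(2,5)$ as $\PSL(2,4)$. By~\cite{Atlas}, every proper subgroup of odd index in $A_6$ or $A_7$ has index divisible by $7$ or $15$, so these two groups do not occur. If $T$ is sporadic, then Theorem~\ref{LS}, applied to $T$ and then to $M_{22}$, gives {\bf (B)}.

\smallskip
\emph{Alternating groups.} Let $T=A_c$ with $c\geq8$. Let $\Lambda_1,\ldots,\Lambda_s$ be the orbits of $H$ and put $W=T\cap\prod_i\Sym(\Lambda_i)$. The multinomial coefficient $|T:W|$ is odd, so the sizes $|\Lambda_i|$ have pairwise disjoint binary expansions. In particular they are distinct, and one of them is at least $8$.

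Let $\Lambda$ be an orbit of size at least $5$. Since $\Alt(\Lambda)$ is normal in $W$, the subgroup $H\cap\Alt(\Lambda)$ has admissible index in $\Alt(\Lambda)$. So does the larger group $X$ of even permutations of $\Lambda$ induced by $H$. The group $X$ is transitive on $\Lambda$, since otherwise it would have two orbits of equal size and hence even index. By Theorem~\ref{LS}, $X=\Alt(\Lambda)$. As $H\cap\Alt(\Lambda)$ is a non-trivial normal subgroup of $X$, we get $\Alt(\Lambda)\leq H$. It follows that $s\geq2$.

Let $W_0$ be the subgroup of $W$ fixing every point in the orbits of size at most $4$. It is normal in $W$, and it is a $2$-group modulo the alternating groups just found. Since $h$ is odd, $W_0\leq H$. Now $W/W_0$ is the product of the symmetric groups on the small orbits, whose sizes form a subset of $\{4,3\}$ or of $\{4,2,1\}$. The subgroup $H/W_0$ contains a Sylow $2$-subgroup of this product and is transitive on each small orbit. It therefore contains the full factor on each orbit of size $2$ or $3$, and it induces $S_4$ or a dihedral group of order $8$ on an orbit of size $4$. This gives {\bf (A)}.

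\smallskip
\emph{The groups $\PSL(2,q)$ with $q$ odd and $q>5$.} Write $q=r^f$ with $r$ prime; we may assume that $q\neq9$. A Borel subgroup has even index, so $H$ lies in none. Also $H$ contains a Sylow $2$-subgroup, so it is not cyclic. By Dickson's theorem~\cite[II.8.27]{Huppert}, $H$ is dihedral of order dividing $q\pm1$, or is one of $A_4,S_4,A_5$, or is $\PSL(2,q_0)$ or $\PGL(2,q_0)$ for a proper subfield $\mathbb{F}_{q_0}$.

If $f\geq2$, then $r^{f-1}$ divides $|H|$ because $h$ is square-free. This forces $f=2$ and $H\cong\PSL(2,r)$ or $\PGL(2,r)$. The first group has even index, so {\bf (E)} holds.

If $f=1$, then $r\mid h$. Hence $h$ is coprime to $r-1$, and so $r-1$ divides $|H|$. If $H$ is $A_4$, $S_4$ or $A_5$, then $r\in\{7,11,13,31,61\}$. This is impossible, because $r\mid h$, and $31\mid h$ when $r=61$. So $H$ is dihedral of order $r-1$. As $r\notin\{7,11,13\}$, we obtain {\bf (D)}.

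\smallskip
\emph{The other groups of Lie type.} By Theorem~\ref{LS}, $H$ lies in a subgroup $P$ as in Lemma~\ref{parabolic}. Let $U$ be a Sylow $2$-subgroup of $T$ contained in $H$. In case {\bf (i)} of that lemma, $O^{2'}(P)=U\leq H$.

In case {\bf (ii)}, $H$ does not lie in a Borel subgroup, because the other maximal parabolic subgroups do not have admissible index. So $H$ does not normalise $U$, and it contains a second Sylow $2$-subgroup of $P$. The Levi factor of $P$ has rank one, so $U$ is transitive by conjugation on the other Sylow $2$-subgroups of $P$. Thus $O^{2'}(P)\leq H$ in this case too.

The last assertion of Lemma~\ref{parabolic} now gives $H=P$.
\end{proof}

\begin{lemma}\label{simple}
Let $H$ be a proper subgroup of a non-abelian simple group $T$, and let $e$ be a positive integer with $e|T:H|$ admissible.
\begin{description}
\item[(i)] We have $N_T(H)=H$, and $H$ has no non-trivial linear character of order dividing $e$.
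\item[(ii)] Let $H'$ be another proper subgroup of admissible index. Then $|T:H|$ and $|T:H'|$ are not coprime. If $1_H^T=1_{H'}^T$, then $H$ and $H'$ are conjugate in $T$.
\item[(iii)] Either $\Out(T)$ is a $2$-group, or the conjugacy class of $H$ is invariant under $\Aut(T)$ and every coset of $T$ in $\Aut(T)$ contains an element normalising at least two members of this class.
\end{description}
\end{lemma}

\begin{proof}
Observe that $e$ is odd, and that no simple group appears in two different cases of Lemma~\ref{list}.

{\bf (i)} In cases {\bf (B)}--{\bf (E)} the subgroup $H$ is maximal. In case {\bf (A)}, its normaliser preserves each orbit, and each $Y_i$ is self-normalising in $\Sym(\Lambda_i)$. So $N_T(H)=H$ in all cases. Outside case {\bf (C)}, the group $H$ is generated by its $2$-elements, and so has no non-trivial linear character of odd order. In case {\bf (C)}, the integer $e$ is coprime to $|H:O^{2'}(H)|$ by Lemma~\ref{parabolic}.

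{\bf (ii)} In cases {\bf (B)}, {\bf (C)} and {\bf (D)} there is only one conjugacy class of subgroups, and there is nothing to prove.

In case {\bf (E)} there are two classes, of the same index, and they are interchanged by $\PGL(2,r^2)$. The elements of order $r$ in $T$ also form two classes interchanged by $\PGL(2,r^2)$. All elements of order $r$ in $\PGL(2,r)$ are conjugate, so each class of subgroups meets just one of these two classes. Hence the two permutation characters differ.

Consider case {\bf (A)}. If the indices were coprime, then $T=HH'$. The group $H'$ would then be transitive on the subsets of size $|\Lambda_1|$, which is impossible as $H'$ is intransitive.

By Frobenius reciprocity, $1_H^T$ determines the number $o_j$ of orbits of $H$ on the subsets of size $j$. Put $Y=Y_1\times\cdots\times Y_s$. Every subset is fixed by some transposition of the largest orbit, so $H$ and $Y$ have the same orbits on subsets. Write $[a]=1+x+\cdots+x^{a-1}$. Then $\sum_jo_jx^j$ is a product with one factor for each $i$. The factor is $[\,|\Lambda_i|+1\,]$ if $Y_i=\Sym(\Lambda_i)$, and it is
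$$1+x+2x^2+x^3+x^4=[3][4]/[2]$$
if $Y_i$ is dihedral of order $8$. The polynomials $[a]$ with $a\geq2$ are multiplicatively independent, so their exponents in this product are determined. Since there cannot be orbits of both sizes $2$ and $3$, the exponents of $[3]$ and $[4]$ are both positive exactly when a dihedral factor of order $8$ occurs. Thus $1_H^T$ determines whether such a factor occurs, and then it determines the orbit sizes. So $Y$ is determined up to conjugacy in $S_c$. As $Y$ contains odd permutations, $H$ is determined up to conjugacy in $T$.

{\bf (iii)} Outside case {\bf (C)}, the group $\Out(T)$ has order at most $4$ and is a $2$-group. In case {\bf (C)}, the class of $H$ is invariant under $\Aut(T)$, being the only class of proper subgroups of admissible index. As $T$ is transitive on ordered pairs of opposite Borel subgroups, every coset of $T$ in $\Aut(T)$ contains an element normalising two opposite Borel subgroups. This element normalises the conjugate of $H$ containing each of them, and these two conjugates are distinct.
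\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{maintool} and Corollary~\ref{cor}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{maintool}$]
We use induction on $m$, for all $e$ and $G$ simultaneously. The case $m=1$ is trivial, so let $m>1$. Note that $\gcd(e,m)=1$.

Put $\chi=\Ind_A^G\theta=\Ind_{A'}^G\theta'$. The kernel of $\chi$ lies in $\ker\theta\cap\ker\theta'$, so we may assume that $\chi$ is faithful. Let $\Gamma$ be the set of right cosets of $A$. Then $\chi$ is afforded by monomial matrices indexed by $\Gamma$, whose non-zero entries are $e$th roots of unity. In particular, the kernel of $G$ on $\Gamma$ is abelian of exponent dividing $e$. We shall often use that every orbit of a subnormal subgroup of $G$ on $\Gamma$ has size dividing $m$. The same remarks apply to $A'$.

\smallskip
\noindent\emph{Step $1$. We may assume that $O_p(G)$ is central in $G$ for every prime $p\mid e$.}

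Let $V=O_p(G)$. Since $p\nmid m$, we have $V\leq A\cap A'$. The constituents of $\chi|_V$ are the conjugates of $\mu=\theta|_V$, and they are also the conjugates of $\theta'|_V$. After conjugating $(A',\theta')$, we have $\theta'|_V=\mu$.

Let $I$ be the stabiliser of $\mu$ in $G$; it contains $A$ and $A'$. The $\mu$-isotypic component of $\chi$, as a character of $I$, equals both $\Ind_A^I\theta$ and $\Ind_{A'}^I\theta'$. If $I\neq G$, we are done by induction. If $I=G$, then $V$ acts by scalars and is central.

\smallskip
\noindent\emph{Step $2$. We may assume that $O_p(G)=1$ for every prime $p\nmid e$.}

Suppose that $V=O_p(G)\neq1$. Then $V$ acts faithfully on $\Gamma$, so $p\mid m$ and the orbits of $V$ have size $p$. Hence $V$ is elementary abelian, $V_0=V\cap A$ has index $p$ in $V$, and $\theta$ is trivial on $V_0$. Each orbit of $V$ contributes to $\chi|_V$ the regular character of $V/V_0^g$, for a suitable $g\in G$. So the kernels of the non-trivial constituents of $\chi|_V$ are precisely the conjugates of $V_0$. The same holds for $V\cap A'$, and we may assume that $V\cap A'=V_0$.

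Fix a linear character $\mu$ of $V$ with kernel $V_0$. Put
$$S=N_G(V_0),\qquad I=C_S(V/V_0).$$
Then $A,A'\leq S$, and $I$ is the stabiliser of $\mu$ in $G$. The group $S/I$ is cyclic of order dividing $p-1$. This order is coprime to $em$, because $p\mid em$ and $\gcd(em,\phi(em))=1$. By Lemma~\ref{lift}, $S=AI=A'I$.

Put $A_0=A\cap I$ and $B=A_0V$. Then $B/V_0=A_0/V_0\times V/V_0$, so
$$\psi(av)=\theta(a)\mu(v)\qquad(a\in A_0,\ v\in V)$$
defines a linear character of $B$ of order dividing $ep$. Define $A_0'$, $B'$ and $\psi'$ in the same way from $(A',\theta')$.

Only the cosets of $A$ contained in $S$ contribute to the $\mu$-isotypic component of $\chi$. By Mackey's formula,
$$(\Ind_A^S\theta)|_I=\Ind_{A_0}^I(\theta|_{A_0})=\Ind_B^I\bigl(\Ind_{A_0}^B(\theta|_{A_0})\bigr).$$
The inner character is the sum of the $p$ linear characters $av\mapsto\theta(a)\mu(v)^j$. Hence the $\mu$-isotypic component of $\chi$, as a character of $I$, is $\Ind_B^I\psi$. For the same reason it is $\Ind_{B'}^I\psi'$.

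Now $B$ and $B'$ have the same index $m_1=|S:A|/p<m$ in $I$, and $(ep)m_1$ divides $em$. By induction we may assume, after conjugating by an element of $I$, that $(B,\psi)=(B',\psi')$. Since $\theta$ has order coprime to $p$, the kernel of the $p$-part of $\psi$ is $A_0$. Therefore $A_0=A_0'$, and $\theta$ and $\theta'$ agree on this subgroup. Lemma~\ref{lift} shows that $(A,\theta)$ and $(A',\theta')$ are conjugate.

\smallskip
\noindent\emph{Step $3$. The components of $G$.}

By the first two steps, the Fitting subgroup $F$ of $G$ is central and lies in $A$. If $G$ had no components, then $G=C_G(F)\leq F\leq A$, contrary to $m>1$. So $G$ has a component $T$.

An element $z\in Z(T)$ lies in $F$, and so acts as the scalar $\theta(z)$. It has determinant $1$ because $T$ is perfect, so $\theta(z)^m=1$. As also $\theta(z)^e=1$, we get $z=1$. Thus $T$ is simple. Being non-abelian, $T$ acts non-trivially on $\Gamma$. Hence $m\geq5$, and $em$ is odd.

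We claim that each point $\omega\in\Gamma$ is moved by exactly one conjugate of $T$. By transitivity, it is moved by at least one. Suppose that it is moved by two conjugates $T_1$ and $T_2$, with stabilisers $H_1$ and $H_2$. Since $T_1$ and $T_2$ commute, $H_1$ fixes every point of $\omega^{T_2}$. By Lemma~\ref{simple}~{\bf (i)}, it fixes only one point of $\omega^{T_1}$. So these two orbits meet only in $\omega$, and the orbit of $\omega$ under $T_1\times T_2$ has size $|T_1:H_1||T_2:H_2|$. This number divides the square-free integer $m$, so its two factors are coprime. This contradicts Lemma~\ref{simple}~{\bf (ii)}, and the claim follows. It holds equally for the cosets of $A'$.

After conjugating our two pairs, we may assume that $H=T\cap A$ and $H'=T\cap A'$ are proper subgroups of $T$. Put $S=N_G(T)$. By the claim, $A\leq S$, and the points of $\Gamma$ moved by $T$ are exactly the cosets of $A$ contained in $S$. Likewise $A'\leq S$.

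\smallskip
\noindent\emph{Step $4$. Conclusion.}

Put $I=TC_S(T)$ if $\Out(T)$ is a $2$-group, and put $I=S$ otherwise. In either case $S/I$ is a $2$-group, so $S=AI$ by Lemma~\ref{lift}. The $T$-conjugacy class $\Delta$ of $H$ is invariant under $A$, and it is invariant under $I$ by Lemma~\ref{simple}~{\bf (iii)}. So $S$ acts on $\Delta$, and $S=TN_S(H)$. Let $\pi$ be the permutation character of this action. Since $N_T(H)=H$, we have
\begin{equation}\label{eq:A}
\pi|_T=1_H^T\qquad\textrm{and}\qquad A=N_{AT}(H).
\end{equation}

By Lemma~\ref{simple}~{\bf (i)}, $\theta$ is trivial on $H$. It therefore extends to a linear character $\bar\theta$ of $AT$ that is trivial on $T$ and has order dividing $e$. Put $\alpha=\Ind_{AT}^S\bar\theta$, which is a character of $S/T$. By Eq.~\eqref{eq:A}, $\Ind_A^{AT}\theta=\bar\theta\cdot\pi|_{AT}$, and hence
$$\Ind_A^S\theta=\pi\alpha.$$

The perfect group $T$ acts trivially on the line indexed by any point of $\Gamma$ that it fixes. So the sum of those constituents of $\chi|_S$ that are non-trivial on $T$ is $(\pi-1)\alpha$. Define $\pi'$, $\bar\theta'$ and $\alpha'$ in the same way from $(A',\theta')$. We obtain
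\begin{equation}\label{eq:pi}
(\pi-1)\alpha=(\pi'-1)\alpha'.
\end{equation}

As $\pi(1)\alpha(1)=|S:A|=|S:A'|=\pi'(1)\alpha'(1)$, evaluating Eq.~\eqref{eq:pi} at the identity gives $\alpha(1)=\alpha'(1)$. Restricting Eq.~\eqref{eq:pi} to $T$ then gives $1_H^T=1_{H'}^T$. By Lemma~\ref{simple}~{\bf (ii)}, after conjugating $(A',\theta')$ by an element of $T$, we have $H'=H$. Hence $\pi'=\pi$ and
$$(\pi-1)(\alpha-\alpha')=0.$$

Every coset of $T$ in $I$ contains an element $g$ with $\pi(g)>1$. Indeed, if $I=TC_S(T)$ we can take $g\in C_S(T)$, and otherwise we apply Lemma~\ref{simple}~{\bf (iii)}. Since $\alpha$ and $\alpha'$ are constant on the cosets of $T$, they agree on $I$.

By Mackey's formula, $\alpha|_I$ and $\alpha'|_I$ are induced from the restrictions of $\bar\theta$ and $\bar\theta'$ to $AT\cap I$ and $A'T\cap I$. These two subgroups have index $\alpha(1)$ in $I$, and this is a proper divisor of $m$. By induction, the two restricted pairs are conjugate in $I$. By Lemma~\ref{lift}, there is $x\in S$ with
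$$(A'T,\bar\theta')^x=(AT,\bar\theta).$$
As $S=TN_S(H)$ and $T$ fixes the pair $(A'T,\bar\theta')$, we can choose $x\in N_S(H)$. Now Eq.~\eqref{eq:A} gives
$$(A')^x=N_{A'T}(H)^x=N_{AT}(H)=A,$$
and restricting the characters yields $(A',\theta')^x=(A,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main1}$]
Suppose that $\gcd(n,\phi(n))>1$. Then $n$ has a divisor $p\ell$, where $p$ and $\ell$ are primes with $\ell=p$ or $\ell\mid p-1$. Since $n$ has at least three prime factors, $n/(p\ell)\geq2$, and $n$ is a Gassmann number by Lemma~\ref{examples}~{\bf (i)}. If $n$ has a divisor of type {\bf (a)}, {\bf (b)} or {\bf (c)}, then $n$ is a Gassmann number by Lemma~\ref{examples}~{\bf (ii)}. In the remaining case $n$ is admissible, and Theorem~\ref{maintool} with $e=1$ and $m=n$ shows that it is not a Gassmann number.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
By Theorem~\ref{maintool}, no admissible integer is a Gassmann number. By Theorem~\ref{main1}, any other integer that is not a Gassmann number has at most two prime factors. For each fixed $k$, the number of integers up to $x$ with at most $k$ prime factors is $O(x(\log\log x)^{k-1}/\log x)$, which is $o(x/\log\log\log x)$. Both assertions now follow from Lemma~\ref{count}.
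\end{proof}

\section{Comments}\label{sec:comments}

The hypothesis on $n$ in Theorem~\ref{main1} cannot be omitted, since $4$ and $6$ are not Gassmann numbers. Theorem~\ref{maintool} and Lemma~\ref{examples} do show that the criterion is valid whenever $\gcd(n,\phi(n))=1$, however few prime factors $n$ has. For the other products of two primes we refer to~\cite{Guralnick,GuralnickWales}, whose results we have not used. A short calculation shows that the smallest integer with three prime factors that is not a Gassmann number is $2001=3\cdot23\cdot29$.

Theorem~\ref{maintool} also has an arithmetic meaning when $e>1$. Let $em$ be admissible, let $K$ and $K'$ be number fields of degree $m$, and let $\theta$ and $\theta'$ be linear characters of their absolute Galois groups, of order dividing $e$. An Artin $L$-function over $\mathbb{Q}$ determines its character, and $L$-functions are invariant under induction. Hence $L(s,\theta)=L(s,\theta')$ if and only if some isomorphism $K\to K'$ carries $\theta$ to $\theta'$.

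Every finite group is a Galois group over some number field. So, if $n$ is a Gassmann number, there is a number field $k$ with two non-isomorphic extensions of degree $n$ in which every prime of $k$ has the same residue degrees. We do not claim that one can always take $k=\mathbb{Q}$. By Shafarevich's theorem this is possible for the solvable examples in Lemma~\ref{examples}~{\bf (i)}, but for types {\bf (b)} and {\bf (c)} one meets the inverse Galois problem for linear groups.

\begin{prob}
Is every Gassmann number the degree of two non-isomorphic number fields with the same zeta function?
\end{prob}

Finally, two subgroups of $G$ are {\bf Kronecker equivalent} if they meet the same conjugacy classes of $G$. This is weaker than Gassmann equivalence. Lemma~\ref{list} remains available in this setting, but the character theory of Section~\ref{sec:proofs} does not.

\begin{prob}
Determine the integers $n$ for which some group has two non-conjugate Kronecker equivalent subgroups, both of index $n$.
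\end{prob}

\end{document}
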